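# Topological sorting under regular constraints: no dichotomy for languages, a complete dichotomy for monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a fixed regular language $K$, the problem $\mathrm{CTS}[K]$ asks whether a labelled DAG has a topological sort spelling a word of $K$. The problem $\mathrm{CSh}[K]$ is its restriction to disjoint paths. Amarilli and Paperman conjectured that each of these problems is in NL or NP-complete. We show that both halves of the conjecture are false unless P = NP, already for star-free languages. Every nontrivial NP problem is polynomial-time equivalent to some $\mathrm{CSh}[K]$. If P ≠ NP, then some $\mathrm{CTS}[K]$ is NP-intermediate, and tractability is undecidable for both problems. This also proves a conjecture of Bodirsky and Guzmán-Pro on extensional ESO. In contrast, the algebraic version of the dichotomy holds in full: for both problems, the boundary between NL and NP-completeness is the variety **DS**.

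## 1. Introduction

Fix a regular language $K\subseteq A^*$. The *constrained topological sorting problem* $\mathrm{CTS}[K]$ asks whether a DAG with vertices labelled in $A$ has a topological sort whose word lies in $K$. The *constrained shuffle problem* $\mathrm{CSh}[K]$ asks whether a tuple of strings has an interleaving in $K$. Amarilli and Paperman introduced these problems and made the following conjecture.

**Conjecture** [AP, Conjecture 2.3]. For every regular $K$, the problem $\mathrm{CTS}[K]$ is in NL or NP-complete. The same holds for $\mathrm{CSh}[K]$.

They also defined a coarser, algebraic version. In it a semiautomaton $S$ is fixed and vertices are labelled by words. The input lists pairs (initial state, set of final states), and the sorted word must be accepted for every pair.

### Previous results

The following are proved in [AP].

- $\mathrm{CSh}[(ab)^*]$ is NP-complete (Theorem 3.6, building on [WH]).
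- $\mathrm{CTS}[K]$ is in NL for monomials $A_1^*a_1\cdots a_nA_{n+1}^*$ (Theorem 4.3).
- $\mathrm{CSh}[K]$ is in NL for group languages and district group monomials (Theorem 6.2). The group case of CTS was left open.
- The algebraic version has a dichotomy for counter-free semiautomata (Theorem 5.2). In general it is NP-complete when the transition monoid is outside **DS**. For CSh only, it is in NL when the monoid is in the smaller variety **DO** (Theorem 6.1).

Here **DS** is the variety of finite monoids whose regular $\mathcal J$-classes are subsemigroups [Al].

Bodirsky and Guzmán-Pro [BG] restate the conjecture. They observe that, for star-free $K$, the problem $\mathrm{CTS}[K]$ is expressible in the logic *extensional ESO*. They show that, unless E = NE, some NP problem is not equivalent to any problem of that logic. They conjecture that the logic nevertheless has no P versus NP-complete dichotomy.

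### New results

Reductions are polynomial-time many-one unless stated otherwise.

**Theorem 1.** For every $L\in\mathrm{NP}$ with $\emptyset\ne L\ne\{0,1\}^*$, there is a star-free language $K$ such that $\mathrm{CSh}[K]$ and $L$ reduce to each other.

**Theorem 2.** Suppose P ≠ NP.

(a) Let $K_0$ be star-free with $\mathrm{CTS}[K_0]\notin\mathrm P$. There is a star-free $K$ such that $\mathrm{CTS}[K]\notin\mathrm P$ and $\mathrm{CTS}[K]$ reduces to $\mathrm{CTS}[K_0]$, but there is no polynomial-time Turing reduction in the other direction. In particular, there is an infinite strictly descending chain of NP-intermediate CTS problems.

(b) Given a star-free $K$, it is undecidable whether $\mathrm{CTS}[K]$ is in P, and undecidable whether it is NP-complete. The same holds for $\mathrm{CSh}[K]$.

If P = NP, every nontrivial NP problem is NP-complete. Together with Ladner's theorem [La], Theorems 1 and 2 therefore show that **each half of the Amarilli–Paperman conjecture is equivalent to P = NP**. Theorem 2(a) also proves the conjecture of [BG], under the necessary assumption P ≠ NP. By the result of [BG] quoted above, Theorem 1 cannot hold for CTS unless E = NE.

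The algebraic problem has the opposite answer.

**Theorem 3.**

(a) If $K$ is a finite union of concatenations of languages recognized by monoids in **DS**, then $\mathrm{CTS}[K]\in\mathrm{NL}$.

(b) For every semiautomaton $S$, the algebraic versions of CTS and CSh are both in NL if the transition monoid of $S$ is in **DS**. Otherwise both are NP-complete.

Part (a) covers all group languages on arbitrary DAGs, and it contains Theorems 4.3 and 6.2 of [AP]. The hardness half of (b) is due to [AP].

### The obstacle to Theorems 1 and 2

Other classes are known to have the full power of NP [FV, KN]. The difficulty here is monotonicity. Adding edges, or replacing two strings by one of their interleavings, only removes topological sorts. Such corrupted instances can therefore block any check that $K$ tries to perform.

We make $K$ accept whenever it sees a malformed certificate. We then arrange that an instance with enough freedom to be hard also has enough freedom to expose its errors. For CSh we also arrange that merging any two strings reveals the only possible NP witness.

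Section 3 proves Theorem 3 and is independent of the later sections. Sections 4 and 5 build the tools for Theorems 2 and 1, which are proved in Sections 6 and 7.

## 2. Conventions

A labelled DAG $G$ has vertex set $V$ and labelling $\lambda$. A tuple of strings is viewed as a disjoint union of paths. We say that $G$ *achieves* $K$ if the word of some topological sort lies in $K$.

A *run* is a prefix of a topological sort. A vertex is *available* after a run if it can be appended to it. The vertex sets of runs are the *ideals*, that is, the sets closed under predecessors.

The *width* of $G$ is the size of its largest antichain. An ideal is determined by its maximal elements, so a DAG with $n$ vertices and width $w$ has at most $(n+1)^w$ ideals. By searching through pairs (ideal, automaton state), we can decide in time $n^{O(w)}$ whether some run, or some topological sort, has its word in a fixed regular language.

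For words of equal length, put $u\otimes v=u_1v_1u_2v_2\cdots$.

The star-free languages are the languages definable in first-order logic with order [MP]. They are closed under Boolean operations, concatenation and inverse morphisms. The languages in Sections 4–7 are built with these operations from local conditions, bounded counts, and first-order conditions on factors between delimiters. Parities are written into the letters and never counted. All these languages are therefore star-free.

## 3. The algebraic dichotomy

**Lemma 4.** Let $\varphi:\Sigma^*\to M$ be a morphism with $M\in\mathbf{DS}$. There is $N$ with the following property. Suppose $u_1,\dots,u_N,v_1,\dots,v_N$ are words and every letter of $v_i$ occurs in $u_i$. Then there is a nonempty set of indices $i$ such that replacing these $u_i$ by $v_i$ leaves $\varphi(u_1\cdots u_N)$ unchanged.

*Proof.* Choose $\omega\ge1$ such that all $\omega$-th powers in $M$ are idempotent. As in the insertion lemma of [AP], we use Ramsey's theorem. Colour each pair $0\le i<j\le N$ by
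$$\big(\varphi(u_{i+1}\cdots u_j),\ \varphi(v_{i+1}\cdots v_j)\big).$$
For large $N$ there is a monochromatic set of size $3\omega+1$. Let $(e,f)$ be its colour. Then $e$ is idempotent, so its $\mathcal J$-class $J$ is a subsemigroup. Moreover, $f$ is a product of elements $a$ satisfying $e\in MaM$.

Suppose $s\in J$ and $e=paq$. Since $p(aqe)=e$, we have $aqe\in J$. Hence $saqe\in J$, and so $sa\in J$. Applying this repeatedly gives $ef\in J$, and then $g=(efe)^\omega\in J$. In a finite monoid, $\mathcal J$-equivalent idempotents satisfying $g=eg=ge$ are equal. Thus $(efe)^\omega=e$.

The monochromatic set delimits $3\omega$ consecutive intervals. Perform the replacement in the middle interval of each group of three. The product over these intervals changes from $e$ to $(efe)^\omega=e$. ∎

### Proof of Theorem 3(a)

It suffices to treat $K=K_1\cdots K_k$. Since **DS** is closed under finite products, one morphism $\varphi:A^*\to M\in\mathbf{DS}$ recognizes every $K_i$. Let $N$ be its constant from Lemma 4, and put $r=2Nk$.

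Order $V$ by number of ancestors, breaking ties by vertex name. This order $<$ is topological. It is computable in logspace with a reachability oracle.

**Step 1: boundedly many increasing pieces suffice.** Suppose $G$ achieves $K$. Among topological sorts $\tau_1\cdots\tau_k$ with $\lambda(\tau_i)\in K_i$, choose one with the fewest inversions relative to $<$.

A *descent* is a pair of consecutive vertices $pq$ with $q<p$. There is no edge $p\to q$, so swapping a descent gives another topological sort.

If $\tau_i$ had $2N-1$ descents, it would have $N$ disjoint ones. Cut $\tau_i$ into $N$ factors, each containing one of these. By Lemma 4, we could swap a nonempty set of them without changing $\varphi(\lambda(\tau_i))$. This contradicts minimality. So each $\tau_i$ is a concatenation of $2N$ increasing sequences, some possibly empty.

A *layering* is a map $\ell:V\to\{1,\dots,r\}$ with $\ell(p)\le\ell(q)$ for every edge $p\to q$. Listing the layers in turn, each in increasing order, gives a topological sort. The *value* of $\ell$ is the tuple in $M^r$ of the $\varphi$-images of its layers.

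We have shown that $G$ achieves $K$ exactly when some layering has its value in a fixed set $F\subseteq M^r$. This set consists of the tuples whose $i$-th group of $2N$ entries has product in $\varphi(K_i)$ for each $i$.

**Step 2: polynomially many layerings suffice.** Put $\Sigma=A\times\{1,\dots,r\}$. Let $w_\ell\in\Sigma^*$ list the pairs $(\lambda(p),\ell(p))$ in increasing order of $p$. The value of $\ell$ is $\psi(w_\ell)$, where the morphism $\psi:\Sigma^*\to M^r$ sends $(a,j)$ to $\varphi(a)$ in coordinate $j$ and to $1$ elsewhere. Let $N'$ be the constant of Lemma 4 for $\psi$.

A *list system* $\Lambda$ assigns to each $b\in\Sigma$ a union $\Lambda(b)$ of at most $N'$ intervals of $(V,<)$. A layering *respects* $\Lambda$ if $p\in\Lambda(\lambda(p),\ell(p))$ for every $p$. The layerings respecting $\Lambda$ are closed under pointwise maximum. If there are any, write $\ell_\Lambda$ for the greatest.

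*Claim. Every value attained by a layering is attained by some $\ell_\Lambda$.*

Choose $\ell$ with the given value and with $\sum_p\ell(p)$ maximal. For $b=(a,j)$, call a vertex $p$ labelled $a$:

- a *$b$-vertex* if $\ell(p)=j$;
- *$b$-raisable* if $\ell(p)<j$ and $\ell(q)\ge j$ for every edge $p\to q$.

Moving any set of $b$-raisable vertices to layer $j$ gives a layering.

Consider the maximal intervals containing no $b$-raisable vertex. Let $\Lambda(b)$ be the union of those that contain a $b$-vertex. Suppose there were more than $N'$ of these. Then we could cut $V$ into $N'$ intervals, each containing both a $b$-vertex and a $b$-raisable vertex. Raising the latter introduces no new letter into the corresponding factor of $w_\ell$. By Lemma 4, some nonempty set of these raises would preserve the value, contradicting maximality. Hence $\Lambda$ is a list system, and $\ell$ respects it.

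Suppose $\ell\ne\ell_\Lambda$. Let $p$ be the last vertex with $\ell(p)<\ell_\Lambda(p)$, and put $j=\ell_\Lambda(p)$. For every edge $p\to q$ we have $\ell(q)=\ell_\Lambda(q)\ge j$. So $p$ is $(\lambda(p),j)$-raisable. This contradicts $p\in\Lambda(\lambda(p),j)$ and proves the claim.

**Step 3: the algorithm.** A list system takes $O(\log|V|)$ bits, so we can try all of them. To compute $\ell_\Lambda$, form a digraph on $V\times\{0,\dots,r\}$, reading $(p,j)$ as the assertion $\ell(p)\le j$. Its arcs are

- $(q,j)\to(p,j)$ for each edge $p\to q$;
- $(p,j)\to(p,j-1)$ whenever $j\ge1$ and $p\notin\Lambda(\lambda(p),j)$.

Let $\mu(p)$ be the least $j$ such that $(p,j)$ is reachable from $V\times\{r\}$. Every layering respecting $\Lambda$ is at most $\mu$. If $\mu$ takes the value $0$, there is no such layering. Otherwise $\mu$ is itself a layering respecting $\Lambda$, so $\mu=\ell_\Lambda$.

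We can thus test whether some $\ell_\Lambda$ has its value in $F$, using logspace and NL oracles. Since NL is closed under complement [Im, Sz], the problem is in NL. ∎

### Proof of Theorem 3(b)

Let $M$ be the transition monoid. Suppose $M\in\mathbf{DS}$, and replace each label by its image in $M$. The state pairs in the input specify one of finitely many sets of acceptable products. Part (a) applies to each of these sets.

For completeness we also prove hardness. Suppose a regular $\mathcal J$-class $J$ contains $s,t$ with $st\notin J$. Choose $x\in J$ that is $\mathcal L$-equivalent to $s$ and $\mathcal R$-equivalent to $t$. Then $x^2\in MstM$, so $x^2\notin J$. By regularity, there is $y$ with $xyx=x$. Define a morphism by $\theta(a)=x$ and $\theta(b)=y$.

Let $w$ be a nonempty word with equally many $a$'s and $b$'s. If $w\in(ab)^*$, then $\theta(w)=xy$. Conversely, suppose $\theta(w)=xy$. Then $\theta(wa)=x$, so $wa$ has no factor $aa$. Counting letters gives $w\in(ab)^*$.

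State pairs can specify the single target $xy$. So, after checking letter counts, we obtain a reduction from $\mathrm{CSh}[(ab)^*]$. Membership in NP is immediate. ∎

## 4. Decoding an arbitrary DAG into blocks

A *bracketed alphabet* $A$ has four kinds of letters: heads, odd inner letters, even inner letters, and tails. Tails also count as odd. A *block* is a word of the form
$$\text{head}\cdot(\text{odd inner}\cdot\text{even inner})^*\cdot\text{tail}.$$
Thus the letters after the head alternate in parity. Let $\mathcal B$ be the set of blocks. A run is *clean* if its word is in $\mathcal B^*$. It is *legal* if its word is a prefix of a word in $\mathcal B^*$.

A *block DAG* $Q$ is a DAG labelled by blocks. Its *expansion* $Q^\sharp$ replaces each vertex by a path spelling its block. Each edge $X\to Y$ becomes an edge from the tail of $X$ to the head of $Y$.

A block is *open* after a run if it has been started but not finished. A non-head can only be read from an open block. Hence legal runs of $Q^\sharp$ read one block at a time, and the clean runs of $Q^\sharp$ are the expanded runs of $Q$.

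A *test* is a star-free language $T$ whose words contain at most $k$ heads, for some fixed $k$. We say that $Q$ *fails* $T$ if $Q^\sharp$ achieves $\mathcal B^*TA^*$. Otherwise it *passes* $T$.

**Lemma 5.** From a test $T$ one can construct a star-free language $E_T$ with the following properties.

(a) $Q^\sharp$ achieves $E_T$ if and only if $Q$ fails $T$.

(b) $\mathrm{CTS}[E_T]\in\mathrm P$.

(c) If $G$ does not achieve $E_T$, one can decide in polynomial time whether $G$ achieves $\mathcal B^*$. If it does, one can partition $G$ in polynomial time into paths spelling blocks, such that contracting these paths gives a block DAG $Q$ that passes $T$. The clean runs of $G$ are then exactly the expanded runs of $Q$.

*Proof.* Let $E_0$ consist of the words $pcs$ such that $c$ is a non-head letter, $p$ is a prefix of a word in $\mathcal B^*$, and $pc$ is not. Put
$$T_0=\{tc^{k+1}: t\text{ has at most }k\text{ heads},\ c\text{ is a non-head letter}\},$$
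$$T'=T\cup T_0,\qquad E_T=E_0\cup\mathcal B^*T'A^*.$$

An expansion never achieves $E_0$. It also never achieves $\mathcal B^*T_0A^*$. Indeed, the $k+1$ copies of $c$ would come from at most $k$ open blocks, so some block would contain $cc$. This proves (a).

**Greedy decoding.** Call a legal run of $G$ *faulty* if appending one or two non-heads can make it illegal. A faulty run shows that $G$ achieves $E_0$. After a legal run that is not faulty, at most one non-head is available: two would have equal parity, and reading both would be illegal. If the run is also clean, no non-head is available.

Maintain a clean run $\rho$, initially empty. To *probe* an available head, append it to $\rho$ and keep appending the available non-head until none remains. Probe each available head separately. If a faulty run is ever encountered, including $\rho$ itself, stop: $G$ achieves $E_T$. If some probe completes a block, add that block to $\rho$ and repeat.

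Suppose the process ends without finding a fault. Call the blocks of the final $\rho$ *cells*, and let $U$ be their union. Call the incomplete probes of the last round *final probes*. Each cell is a directed path, because each of its non-heads became available only when the preceding vertex was read.

**All legal runs follow this decoding.** We show by induction that every legal run $\tau$ consists of whole cells followed by a piece $\tau'$, which is a proper prefix of a cell or a prefix of a final probe. Suppose $\tau$ has this form and $v$ is available after it.

- Suppose $v$ is a head and $\tau v$ is legal. Then $\tau'$ is empty. Either $v$ begins a cell, or $v\notin U$. In the latter case $v$ is available after $\rho$, so it begins a final probe.
- Suppose $v$ is a non-head in $U$. Its predecessor in its cell belongs to $\tau$. So $\tau'$ is a prefix of that cell, and $v$ is its next vertex.
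- Suppose $v$ is a non-head outside $U$. It is not available after $\rho$, so $\tau'$ is a nonempty prefix of a final probe. Then $v$ is available after $\rho\tau'$, so it is the next vertex of that probe.

This completes the induction. It also shows that appending a non-head always preserves legality, so $G$ does not achieve $E_0$.

Let $Q$ be obtained from $G[U]$ by contracting the cells. It is acyclic, since $\rho$ orders it. The clean runs of $G$ are precisely the expanded runs of $Q$.

**Deciding whether $G$ achieves $\mathcal B^*T'A^*$.** Let $H$ be a set of at most $k$ head vertices. Delete from $Q$ the cells meeting $H$, together with their descendants, and let $U_H$ be the union of the remaining cells. Some clean run enumerates $U_H$.

Let $Z_H$ consist of the vertices $v\notin U_H$ such that every head outside $U_H$ that is an ancestor of $v$, or equal to $v$, belongs to $H$. Then $U_H\cup Z_H$ is an ideal.

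We claim that $G$ achieves $\mathcal B^*T'A^*$ if and only if some $G[Z_H]$ has a run with word in $T'$. For sufficiency, append that run to a clean run enumerating $U_H$.

For necessity, let $\tau\tau'$ be a run with $\tau$ clean and $\lambda(\tau')\in T'$. Let $H$ be the set of heads in $\tau'$. Then $\tau\subseteq U_H$. Any cell meeting $\tau'$ has its head in $H$, so $\tau'$ avoids $U_H$. It follows that $\tau'$ is a run of $G[Z_H]$.

If $Z_H$ has $k+1$ pairwise incomparable non-heads with the same label, then $G[Z_H]$ has a run with word in $T_0$. Otherwise its width is at most $k|A|$, and the algorithm of Section 2 applies. There are polynomially many sets $H$, so (b) follows.

Finally, suppose $G$ does not achieve $E_T$. It achieves $\mathcal B^*$ exactly when $U=V$. In that case every topological sort of $Q^\sharp$ is a topological sort of $G$, so $Q$ passes $T$. This proves (c). ∎

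A *pair* is a word of two non-heads with equal parity. A *lockstep word* is a nonempty concatenation of pairs of alternating parities. We will use three facts about $Q^\sharp$.

1. If $X$ and $Y$ are incomparable, some clean run can be followed by any interleaving of them. Take a run that enumerates their ancestors.
2. Blocks that are open simultaneously are incomparable.
3. If at most two blocks are open and a pair is read, it takes one letter from each. This holds because parities alternate within a block.

## 5. Blocks that certify one another

Fix disjoint finite alphabets $C$ of *control* letters and $D$ of *data* letters, a new symbol $\square$, and a polynomial-time function
$$g:\{0,1\}^*\to C^*\square^*.$$
We first put the usual computation tableaux in a convenient form.

**Lemma 6.** From a machine for $g$ one can construct an alphabet $\Gamma$, a star-free language $R\subseteq\Gamma^*$, and a symmetric relation $\Delta\subseteq\Gamma^2$ as follows.

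Some letters of $\Gamma$ are *row ends*, and some *display* a symbol of $C\cup\{\square\}$. Every $z\in R$ ends in a row end. Let $d=d(z)$ be the position of its first row end. Call $z\in R$ *valid* if $(z_i,z_{i+d})\in\Delta$ for all $1\le i\le|z|-d$. Then:

(a) From a valid $z$ one can read off an input $x$ with $|x|\le|z|$. The displaying letters of $z$ are consecutive and spell $g(x)$.

(b) Given $x$, one can compute in polynomial time a valid $z$ for $x$ with $d(z)$ and $|z|$ even.

*Proof.* Use a deterministic one-tape machine that never moves left of its first cell and halts with $g(x)$ followed by blanks. Write its computation row by row.

An entry records a cell's content, including the state if the machine is scanning that cell. It also records the contents of both neighbours, using a border symbol at the ends of a row. Finally, it records the row number modulo 3 and a flag for the last row. An entry with the border on its right is a row end. A flagged entry with a symbol in $C\cup\{\square\}$ displays that symbol.

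The language $R$ requires that rows are internally consistent, that row numbers advance by one, and that the first row is an initial configuration. It also requires that exactly the last row is flagged, and that this row contains the halting state.

Two entries are related by $\Delta$ if both or neither are row ends, and one of them has the next row number and the content dictated by the three cells recorded in the other.

In a valid word, all rows therefore have length $d$. The row numbers fix the direction of $\Delta$, so each row follows from the previous one. The machine never leaves the array, since otherwise the last row would contain no state. This gives (a). For (b), write out the computation with a sufficiently large even row length. ∎

Define a bracketed alphabet $A$ in which every letter has a *type* in $C\cup D$. There is one head and one tail of each type. An inner letter consists of a type, a parity, a letter of $\Gamma$, and a bit saying whether it is *marked*. The *certificate* of a block is its word of $\Gamma$-components.

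A block is *well formed* if:

- all its letters have the same type $c$;
- its certificate $z$ lies in $R$, and $d(z)$ is even;
- exactly one letter is marked, and this letter displays $c$ if $c\in C$, or $\square$ if $c\in D$.

A well-formed block is a *control block* or a *data block* according to its type. Write $[z,p,c]$ for the block with certificate $z$ and type $c$ whose $p$-th displaying letter is marked.

Let the test $T$ be the union of the following languages. Their words have at most four heads.

- **$T_1$:** a block that is not well formed.
- **$T_2$:** two heads followed by a lockstep word. Its last pair consists of an inner letter and a tail, or of two inner letters with different $\Gamma$-components, or of two marked letters.
- **$T_3$:** a head, then inner letters of which exactly the last is a row end, then a second head, then a lockstep word. Its last pair consists of inner letters whose $\Gamma$-components are not related by $\Delta$.
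- **$T_4$:** two heads, both with types in $C$.
- **$T_5$:** a word $X'\,(X''\otimes Z')\,W\,(Y'\otimes Z'')\,y$, where:
  - $X'X''$ is a control block whose marked letter ends $X'$;
  - $Z=Z'Z''$ is a data block;
  - $W$ is empty, or is a data block whose type differs from that of $Z$;
  - $Y'y$ is a prefix of a control block, and the letter $y$ is unmarked.

In $T_5$, the block $Z$ serves as a ruler for comparing the marks of two control blocks. This language is star-free: for each type of $Z$, it constrains the projection onto that type, the complementary projection, and where the two alternate.

**Lemma 7.**

(a) If $Q$ passes $T$, all its blocks are well formed. Any two incomparable blocks have the same certificate, and this certificate is valid. Their marks are in different positions, and they are not both control blocks.

(b) Suppose $Q$ passes $T$ and is a disjoint union of paths. Let a control block $Y$ follow a control block $X$ on a path, either immediately or after one data block. If another path contains data blocks of two different types, then the mark of $Y$ is one position after the mark of $X$.

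(c) Conversely, suppose that all blocks of $Q$ are well formed and have the same valid certificate. Suppose that incomparable blocks have marks in different positions, and that the control blocks form a chain along which the mark advances one position at a time. Then $Q$ passes $T$.

*Proof.* (a) Every block can be read after some clean run, so $T_1$ forces all blocks to be well formed.

Let $X,Y$ be incomparable. Reading them in lockstep gives a prefix in $T_2$, unless their certificates are equal and their marks differ. Let $z$ be their common certificate.

Now read the head and first row of $X$, then the head of $Y$, and continue in lockstep. This is possible because $d=d(z)$ is even. The pairs compare $z_{i+d}$ with $z_i$, so $T_3$ forces $z$ to be valid. Finally, $T_4$ prevents both blocks from being control blocks.

(b) Let $W$ be the intervening block, if there is one. Choose a data block $Z$ on the other path, with type different from that of $W$. By (a), the blocks $X,Y,Z$ have the same length.

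After enumerating the ancestors of $X$ and $Z$, we can read the pattern of $T_5$. Its lengths satisfy
$$|Y'|=|Z''|=|Z|-|X''|=|X'|.\tag{1}$$
Since $Q$ passes $T_5$, the next letter of $Y$ is marked.

(c) Consider a word read after a clean run. It cannot belong to $T_1$ or $T_4$.

For $T_2$ and $T_3$, use facts 2 and 3 above. The two opened blocks are incomparable, and the successive pairs compare them at offset $0$ or $d$, respectively. So no forbidden last pair occurs.

In a word of $T_5$, simultaneously open blocks have different types. Hence each of $X'X''$, $Z$, $W$ and $Y'y$ is read from a single block of $Q$. The two control blocks are consecutive in the control chain. By (1), the letter $y$ is marked, a contradiction. ∎

Let $h$ be the morphism that sends each head to its type and erases all other letters. For a star-free language $K_0\subseteq(C\cup D)^*$, define the star-free language
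$$K_0^{g}=E_T\ \cup\ \big(\mathcal B^*\cap h^{-1}(K_0)\big).$$
Let $\operatorname{type}(Q)$ be the DAG obtained by replacing each block by its type. Lemma 5 immediately gives the following.

**Corollary 8.**

(a) If $Q$ passes $T$, then $Q^\sharp$ achieves $K_0^g$ if and only if $\operatorname{type}(Q)$ achieves $K_0$.

(b) Given $G$, one can in polynomial time either decide whether $G$ achieves $K_0^g$, or compute a block DAG $Q$ passing $T$ such that $G$ achieves $K_0^g$ if and only if $\operatorname{type}(Q)$ achieves $K_0$. The blocks of $Q$ partition $G$. If $G$ is a disjoint union of paths, so is $Q$.

## 6. No dichotomy for topological sorting

Let $f:\mathbb N\to\mathbb N_{\ge1}$ be nondecreasing, with $1^n\mapsto1^{f(n)}$ computable in polynomial time. For a nonempty star-free language $K_0\subseteq D^*$, define
$$W_f=\{(G,1^n):\operatorname{width}(G)\le f(n)\text{ and }G\text{ achieves }K_0\}.$$
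A single regular language can enforce this width bound.

**Proposition 9.** From $K_0$ and a machine for $f$, one can construct a star-free $K$ such that $\mathrm{CTS}[K]$ and $W_f$ reduce to each other. The reduction from $W_f$ preserves being a disjoint union of paths.

*Proof.* Take $C=\emptyset$, $g(x)=\square^{f(|x|)}$ and $K=K_0^g$.

Given $(G,1^n)$, compute a minimum partition of $G$ into chains. This takes polynomial time, and the number of chains equals the width [Di, Fu]. If it exceeds $f(n)$, output a single head vertex, which is a negative instance.

Otherwise compute a valid certificate $z$ for $1^n$. Label each vertex $v$ of the $i$-th chain by $[z,i,\lambda(v)]$. The resulting block DAG $Q$ passes $T$ by Lemma 7(c). Output $Q^\sharp$. This is correct by Corollary 8(a).

Conversely, let $G$ have $n$ vertices, and apply Corollary 8(b). If this decides the instance, output a fixed positive or negative instance of $W_f$. Otherwise we obtain $Q$.

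By Lemma 7(a), the blocks of any antichain of size at least two share a valid certificate $z$ and have distinct marks. The input $x$ of this certificate satisfies $|x|\le|z|\le n$. So there are only $f(|x|)\le f(n)$ possible marks. Hence $\operatorname{width}(Q)\le f(n)$, and we output $(\operatorname{type}(Q),1^n)$. ∎

### Proof of Theorem 2(a)

Every $W_f$ reduces to $\mathrm{CTS}[K_0]$, since width is computable in polynomial time. We choose $f$ by Ladner's delayed diagonalization [La]. Enumerate the clocked polynomial-time oracle machines $M_0,M_1,\dots$, and consider these requirements:

- $R_{2i}$: with the empty oracle, $M_i$ does not decide $W_f$.
- $R_{2i+1}$: with oracle $W_f$, $M_i$ does not decide $\mathrm{CTS}[K_0]$.

For each requirement there is a search procedure that queries $f$ in unary and halts exactly when the requirement holds. It tries all inputs, solving the problems by brute force, until it finds a disagreement.

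Set $s(0)=0$ and $f(0)=1$. Given the values up to $n$, put
$$f(n+1)=\begin{cases}n+1&\text{if }s(n)\text{ is even},\\ f(n)&\text{if }s(n)\text{ is odd}.\end{cases}$$
Run the search for $R_{s(n)}$ for $n$ steps. This uses only $f(0),\dots,f(n)$. Put $s(n+1)=s(n)+1$ if the search halts, and $s(n+1)=s(n)$ otherwise. The function $f$ is nondecreasing and computable in time polynomial in $n$.

Suppose $s$ is eventually constant. Then the corresponding requirement fails.

If its final value is even, then $W_f\in\mathrm P$ and $f(n)=n$ for all large $n$. Hence $\mathrm{CTS}[K_0]\in\mathrm P$.

If its final value is odd, then $f$ is bounded, so $W_f\in\mathrm P$ by Section 2. Since $\mathrm{CTS}[K_0]$ Turing-reduces to $W_f$, again $\mathrm{CTS}[K_0]\in\mathrm P$.

Both cases contradict the hypothesis. So all requirements hold, and Proposition 9 supplies $K$. Iterating from $K_0=(ab)^*$ gives the descending chain. ∎

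### Proof of Theorem 2(b)

Given a Turing machine, let $t\le\infty$ be its running time on the empty input. Apply Proposition 9 with $K_0=(ab)^*$ and $f(n)=1+\min(n,t)$.

If the machine halts, $f$ is bounded, so both $\mathrm{CTS}[K]$ and $\mathrm{CSh}[K]$ are in P. Otherwise, the map $G\mapsto(G,1^{|V|})$ followed by Proposition 9 reduces $\mathrm{CSh}[(ab)^*]$ to $\mathrm{CSh}[K]$. Then both problems are NP-complete. If P ≠ NP, deciding any of the stated properties would decide the halting problem. ∎

**An example without diagonalization.** Take $f(n)=\lceil\log_2(n+2)\rceil$ and $K_0=(a_1a_2+b_1b_2)^*$. The resulting $\mathrm{CTS}[K]$ is solvable in time $n^{O(\log n)}$. If it were in P, the reduction of [AP, Proposition 3.1] would test whether a binary word interleaves $k$ given words in time $2^{O(k)}n^{O(1)}$. That problem is W[2]-hard [vB], so this would imply FPT = W[2].

## 7. Constrained shuffle has the full power of NP

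We now prove Theorem 1. Fix a reduction $x\mapsto\Phi_x$ from $L$ to positive 1-in-3-SAT [GJ, problem LO4]. Let $\Phi_x$ have $n\ge1$ variables and $s\ge1$ clauses. Each clause consists of three variables, exactly one of which must be true.

### The construction

We use brackets a second time, now at the level of types. Let $D=\{\langle,1,0,\rangle\}$ be a bracketed alphabet with one letter of each kind. Call its blocks *tokens*. They are the words $t_i=\langle(10)^i\rangle$, and we write $\mathcal B_D$ for the set of tokens.

Let $E_D$ be the language that Lemma 5 gives for the test $\langle\langle(1100)^*\rangle\rangle$. By facts 1–3 of Section 4, a disjoint union of paths of tokens fails this test exactly when two different paths contain the same token.

Put $m=2s$. For each variable $j$, define
$$u_{j,0}=t_1t_2\cdots t_m\prod_{i:\,j\in\text{clause }i}t_{2i-1},\qquad u_{j,1}=t_m\cdots t_2t_1\prod_{i:\,j\in\text{clause }i}t_{2i}.$$
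Set $N_{2i-1}=n+2$ and $N_{2i}=n+1$. For $y\in\{0,1\}^n$, put $u_y=u_{1,y_1}\cdots u_{n,y_n}$. These words have three properties.

- **(U1)** The assignment $y$ satisfies $\Phi_x$ if and only if $u_y$ contains exactly $N_i$ copies of each $t_i$.
- **(U2)** Every $u_y$ contains $nm+3s=\sum_iN_i$ tokens in total.
- **(U3)** Every $u_{j,b}$ contains all of $t_1,\dots,t_m$. After restriction to any two or more of these tokens, $u_{j,0}$ and $u_{j,1}$ begin with different tokens.

Let $C=\bar D\cup\{\triangleright,\triangleleft,!,\mathsf l,\mathsf r\}$, where $\bar D$ is a barred copy of $D$. Define the control word
$$w_x=\triangleright\ !\,\bar t_1^{\,N_1+1}\,!\cdots!\,\bar t_m^{\,N_m+1}\,!\ \prod_{j=1}^n\big(\mathsf l\,\bar u_{j,0}\ \mathsf r\,\bar u_{j,1}\big)\ \triangleleft .$$

Write $\pi_C$ and $\pi_D$ for the projections onto $C$ and $D$. Define
$$\begin{aligned}
\mathrm{Echo}&=\{\bar u\otimes u:u\in\mathcal B_D^*\},\\
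\mathrm{Main}&=\triangleright\,(\bar D+{!})^*\,\big(\mathsf l\,\mathrm{Echo}\ \mathsf r\,\bar D^*+\mathsf l\,\bar D^*\,\mathsf r\,\mathrm{Echo}\big)^*\,\triangleleft,\\
\mathrm{Over}&=\big(C^*\,!\,\mathrm{Echo}\,!\,(C\cup D)^*\big)\cap\pi_D^{-1}(\mathcal B_D^*),\\
K_0&=\pi_D^{-1}(E_D)\cup\mathrm{Over}\cup\mathrm{Main}.
\end{aligned}$$
The language Main chooses an assignment, and Over detects surplus copies of a token.

The words of Main with control projection $w_x$ are exactly the words $v_y$, for $y\in\{0,1\}^n$, obtained from $w_x$ by replacing each $\bar u_{j,y_j}$ by $\bar u_{j,y_j}\otimes u_{j,y_j}$. We have $\pi_D(v_y)=u_y$.

Finally, take $g(x)=w_x\square^m$ and $K=K_0^g$. The language $K$ does not depend on $x$.

### Tidy tuples

Call a tuple $(S_0,\dots,S_k)$ over $C\cup D$ *tidy* if:

- no string other than $S_0$ contains control letters;
- every $\pi_D(S_j)$ lies in $\mathcal B_D^*$;
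- no token occurs in two of these projections.

The string containing a token is its *owner*. By Lemma 5(a), a tidy tuple does not achieve $\pi_D^{-1}(E_D)$.

Consider a run of a tidy tuple whose word $v$ satisfies $\pi_D(v)\in\mathcal B_D^*$. Its data projection is a clean run, so every token is read entirely from its owner. All control letters come from $S_0$. Thus $v$ determines the source of each of its letters. In particular, given such a word $v$, we can test in polynomial time whether it is the word of a run, or of a complete interleaving.

### Reduction from $L$

Consider the tidy tuple
$$I_x=(w_x,\ t_1^{N_1},\dots,t_m^{N_m}).$$
It does not achieve Over, since that would need $N_i+1$ copies of some $t_i$. The word $v_y$ is an interleaving of $I_x$ exactly when its token counts are $N_1,\dots,N_m$. By (U1),
$$I_x\text{ achieves }K_0\iff x\in L.\tag{2}$$

Compute a valid certificate $z$ for $x$. Replace the $p$-th letter $c$ of $w_x$ by $[z,p,c]$. Replace each letter $c$ of $t_i^{N_i}$ by $[z,|w_x|+i,c]$. The resulting block DAG passes $T$ by Lemma 7(c). Its expansion is a tuple of strings. By Corollary 8(a) and (2), this tuple achieves $K$ exactly when $x\in L$.

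### Reduction to $L$

Given an arbitrary tuple of strings, we will either decide it in polynomial time or show that it is equivalent to some $I_x$. In the first case we output a fixed member or nonmember of $L$. In the second case we output $x$.

Apply Corollary 8(b). Unless this decides the instance, we obtain a disjoint union of paths $Q$ that passes $T$. If it has at most one path, decide the instance directly.

Otherwise the incomparability graph of $Q$ is connected. By Lemma 7(a), all blocks share a valid certificate, from which we read an input $x$. Also, all control blocks lie on one path. Write
$$\operatorname{type}(Q)=(S_0,S_1,\dots,S_k),$$
where $k\ge1$ and $S_1,\dots,S_k\in D^+$. We must decide whether this tuple achieves $K_0$.

**Step 1: decode the tokens.** The interleavings of the data projections are exactly the data projections of the interleavings. Apply Lemma 5 to the tuple of data projections. If it achieves $E_D$, accept. If it achieves neither $E_D$ nor $\mathcal B_D^*$, reject, because words of Over and Main have their data projection in $\mathcal B_D^*$. Otherwise $(S_0,\dots,S_k)$ is tidy.

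**Step 2: decide Over.** There are at most $|S_0|$ words in $C^*\,!\,\mathrm{Echo}\,!$ whose control projection is a prefix of $\pi_C(S_0)$. Test whether any of them is the word of a run. If none is, the tuple does not achieve Over. If one is, that run has consumed only whole tokens. Finishing the strings one after another then gives a word of Over, so we accept.

From now on only Main remains.

**Step 3: verify the control word.** Words of Main have no adjacent data letters. If $S_0$ has adjacent data letters, then so does every interleaving, and we reject.

Otherwise Lemma 7(b) applies to all consecutive control blocks, because $S_1$ contains both $\langle$ and $\rangle$. Their marks therefore occupy consecutive positions. The type of a control block is the letter displayed at its mark, so $\pi_C(S_0)$ is a factor of $w_x$. If it is a proper factor, it lacks $\triangleright$ or $\triangleleft$, and we reject.

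Hence $\pi_C(S_0)=w_x$, and the only candidate words are the $v_y$. Reject unless the set of tokens present is exactly $\{t_1,\dots,t_m\}$.

**Step 4: handle merged strings.** Suppose $S_0$ owns a token. If $v_y$ is an interleaving, then $S_0$ is obtained from $v_y$ by deleting the tokens it does not own. By (U3), the $j$-th section $\mathsf l\cdots\mathsf r\cdots$ of $S_0$ has data letters in exactly the half selected by $y_j$. Thus $S_0$ determines at most one candidate $y$. Test that candidate.

Suppose instead that some $S_i$ with $i\ge1$ owns at least two different tokens. If $v_y$ is an interleaving, then $S_i$ is the restriction of $u_y$ to the tokens it owns. By (U3), reading $S_i$ from left to right determines at most one candidate $y$. Again, test it.

**Step 5: the remaining case.** Now $S_0=w_x$, and the other strings are $t_1^{N_1'},\dots,t_m^{N_m'}$ in some order. Since Over is not achieved, $N_i'\le N_i$ for every $i$. If any inequality is strict, (U2) shows that no $v_y$ is an interleaving, and we reject.

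Otherwise the tuple is $I_x$. Output $x$, which is correct by (2). This completes the proof of Theorem 1. ∎
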